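# A sharp upper bound on the boundary entropy function of conformal interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement entropy of an interval crossing a conformal interface in 1+1 dimensions contains a function $g_{\rm eff}$ of the position of the interval. Strong subadditivity bounds the growth of this function from below. We derive a second monotonicity theorem, which bounds it from above in terms of the two central charges and the energy transmission coefficient. The holographic thin brane saturates the bound for every interval. For equal central charges, $(g_{\rm eff}/g)^{3/c}$ lies between a geometric and an arithmetic mean of the reflecting and transparent answers. The theorem also gives a converse to the inequality $c_{LR}\le c_{\rm eff}$.

## 1 Introduction

A conformal boundary contributes a single number, the boundary entropy $\log g$, to the entanglement entropy [1]. An interface CFT (ICFT) carries more information, because an interval that crosses the interface need not be symmetric. If the interval $\mathcal A$ extends a distance $l_L$ to the left and $l_R$ to the right, then

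$$
S_{\mathcal A}=\frac{c_L}{6}\log\frac{2l_L}{\epsilon}+\frac{c_R}{6}\log\frac{2l_R}{\epsilon}+F,\qquad F\equiv\log g^{(2)}_{\rm eff}. \tag{1.1}
$$

The function $F$ depends only on $\rho=l_L/l_R$, and it equals $\log g$ at $\rho=1$. We take $\rho\le1$ and use the variables

$$
\sigma=-\log\rho,\qquad y=\cosh\frac\sigma2=\frac{l_L+l_R}{2\sqrt{l_Ll_R}},\qquad X=2\log y . \tag{1.2}
$$

Afxonidis, Karch and Murdia [2] showed that $F$ is not fixed by $g$. For $c_L=c_R$ they derived the $g_{\rm eff}$-theorem $dF/d\rho\le0$ from strong subadditivity (SSA). The slope of $F$ at large $\sigma$ was related in [3] to the effective central charge $c_{\rm eff}$ [4], which obeys $c_{\rm eff}\le\min(c_L,c_R)$ [5].

The strongest general constraint so far is due to Gramaglia, Karch, Ooguri and Wang [6]. Define

$$
C(X)=6\,\frac{dF}{dX}, \tag{1.3}
$$

and write $C'=dC/dX$. Using SSA for boosted intervals and a stress tensor calculation at the symmetric point, they showed that

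$$
C'\ge0,\qquad C(0)=c_{LR},\qquad C(\infty)=c_{\rm eff}. \tag{1.4}
$$

Here $c_{LR}$ is the coefficient of $\langle T_LT_R\rangle$, which measures energy transmission [7]. This proved the inequality $c_{LR}\le c_{\rm eff}$ conjectured in [5].

These results put no limit on how quickly $C$ rises. They would allow an interface that transmits almost no energy to have nearly the entropy function of a transparent one. Our main result is a second $g_{\rm eff}$-theorem that supplies the missing limit:

$$
\boxed{\;\frac{d\Theta}{d\rho}\le0\quad\text{for }0<\rho<1,\qquad \Theta\equiv y^2\Big(\frac1C-\frac1{c_L}\Big)\Big(\frac1C-\frac1{c_R}\Big).\;} \tag{1.5}
$$

We show that $\Theta$ is constant for the thin brane, at any tension and any pair of central charges. The thin brane therefore maximizes $g_{\rm eff}/g$ among all interfaces with the same $c_L$, $c_R$ and $c_{LR}$.

For $c_L=c_R=c$, let $\mathcal T=c_{LR}/c$ and $\mathcal R=1-\mathcal T$ be the transmission and reflection coefficients. Then

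$$
y^{\mathcal T}\;\le\;\big(g^{(2)}_{\rm eff}/g\big)^{3/c}\;\le\;\mathcal R+\mathcal T\,y . \tag{1.6}
$$

The left inequality follows from [6], and the right one is new. The two sides are the geometric and arithmetic means of the reflecting answer $1$ and the transparent answer $y$.

The derivation uses convexity of relative entropy, the property behind the quantum null energy condition (QNEC) [8, 9]. The QNEC was applied to defect renormalization group flows in [10]. Here the sharp bound comes from moving one endpoint outward and the other inward, so that the regions being compared are not nested.

Section 2 collects two holographic examples. Section 3 derives (1.5) and its consequences, gives an independent holographic proof that identifies the case of equality, and checks the result for free fermions. Appendix A proves the convexity property that we use.

## 2 Holographic examples of $g_{\rm eff}(l_L/l_R)$

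### 2.1 Setup

We set $4G=1$ and consider

$$
ds^2=dr^2+a(r)^2\,\frac{dx^2-dt^2}{x^2}, \tag{2.1}
$$

with AdS radii $\ell_L=c_L/6$ and $\ell_R=c_R/6$ as $r\to\mp\infty$. Geodesics that cross the interface are labelled by a conserved charge $0\le c_s<\min a$, and [2]

$$
\sigma=\int_{-\infty}^{\infty}\frac{c_s\,dr}{a\sqrt{a^2-c_s^2}},\qquad \frac{dF}{d\sigma}=c_s . \tag{2.2}
$$

Since $dX/d\sigma=\tanh(\sigma/2)$, it follows that

$$
C=6c_s\coth\frac\sigma2,\qquad C(0)=\frac{12}{\int a^{-2}\,dr}. \tag{2.3}
$$

### 2.2 The RS braneworld

For a thin Randall–Sundrum (RS) brane at $r=0$ [11], the warp factor on side $i=L,R$ is $a=\ell_i\cosh(|r|/\ell_i-r_i)$. It is continuous at the brane, and the tension $T$ is fixed by $8\pi GT=\sum_i\ell_i^{-1}\tanh r_i$. Equation (2.3) gives

$$
c_{LR}=\frac{12}{\ell_L^{-1}+\ell_R^{-1}+8\pi GT},
$$

in agreement with [12]. The allowed tensions are $|\ell_L^{-1}-\ell_R^{-1}|<8\pi GT<\ell_L^{-1}+\ell_R^{-1}$. They cover the window

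$$
\frac{c_Lc_R}{c_L+c_R}<c_{LR}<\min(c_L,c_R). \tag{2.4}
$$

For equal radii $\ell$, put $r_L=r_R=r_*$ and $\hat c=c_s/\ell$. The integral (2.2) is

$$
\frac\sigma2=\tanh^{-1}\hat c+\tanh^{-1}\frac{\hat c\,\sinh r_*}{\sqrt{\cosh^2r_*-\hat c^2}} .
$$

Moving the first term to the left and taking the hyperbolic sine gives $\hat c=\sinh(\sigma/2)/(y+\tanh r_*)$. Thus $\mathcal T=1/(1+\tanh r_*)$, and the known brane entropy [13] takes the form

$$
\big(g^{(2)}_{\rm eff}/g\big)^{3/c}=\mathcal R+\mathcal T y . \tag{2.5}
$$

This is the upper bound in (1.6). We treat unequal radii in section 3.4.

### 2.3 Super-Janus

The reduced super-Janus geometry has $a=\nu\ell\cosh(r/\ell)$ with $0<\nu\le1$ [2, 14]. Equation (2.2) gives $c_s=\nu\ell\tanh(\nu\sigma/2)$, so

$$
\mathcal T=\nu^2,\qquad \big(g^{(2)}_{\rm eff}/g\big)^{3/c}=\cosh\frac{\nu\sigma}{2}. \tag{2.6}
$$

Because $\nu^{2n}\le\mathcal T$ for $n\ge1$, this is bounded by (2.5) term by term in powers of $\sigma$.

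## 3 Constraints on $g_{\rm eff}(l_L/l_R)$

We now consider a general unitary ICFT without gravitational anomaly. We make the following standard assumptions.

1. $F$ is twice continuously differentiable. Boosted intervals are described by the same function of the cross ratio, as in [6].
2. A causal diamond that does not touch the interface has the algebra of the ambient CFT, and separated diamonds obey the split property. Regulated entropies satisfy $S(A)=S(A^c)$ in the vacuum, and $S_{\rm rel}=\Delta\langle K\rangle-\Delta S$, where $K$ is the modular Hamiltonian of the reference state.
3. The vacuum clusters. That is, the mutual information between a fixed interval and the region farther than $\Lambda$ from the interface vanishes as $\Lambda\to\infty$.

We take (1.4) from [6], where $C(0)=c_{LR}$ is derived under a stated assumption on removing the endpoint regulator.

### 3.1 An inequality for two endpoints

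On each side, let $z$ be the distance from the interface, and set $u=t-z$ and $v=t+z$. The entropy of the interval with endpoints $(u_i,v_i)$ is

$$
S_{\mathcal A}=\sum_{i=L,R}\frac{c_i}{6}\log\frac{v_i-u_i}{\epsilon}+F(X),\qquad
e^X=\frac{(v_L-u_R)(v_R-u_L)}{(v_L-u_L)(v_R-u_R)} . \tag{3.1}
$$

We vary $v_L$ and $v_R$ at fixed $u_i$, near an equal-time interval with $l_L<l_R$.

The input is the following fact, proved in appendix A. Take a Rindler wedge in each of the two CFTs, without the interface, and let $\omega_L\otimes\omega_R$ be the product of the vacua. Move the edge of wedge $i$ to the affine position $V_i$ on its future horizon. For any state of finite relative entropy, the relative entropy with respect to $\omega_L\otimes\omega_R$ is a convex function of the pair $(V_L,V_R)$.

To apply it, consider the diamonds

$$
A_i=\{-\Lambda<u<u_i,\ \ v_i<v<\Lambda\},
$$

which lie outside $\mathcal A$. We map each one to a Rindler wedge, using a Möbius map of $u$ and an increasing diffeomorphism $V=f_i(v)$. We choose $f_i$ to be Möbius near $v=\Lambda$, where it has a pole. Near the endpoint $v_i$ we choose it to be an arbitrary Möbius map that does not depend on $\Lambda$. The reference state $\omega_i$ is the vacuum in the new coordinates. Using the freedom of conformal frame in this way is an idea of Wall [15].

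The relative entropy of the interface vacuum on $A_L\cup A_R$ is

$$
S_{\rm rel}=\sum_i\Big[\Delta\langle K_i\rangle+S_{\omega_i}(A_i)\Big]-S(A_L\cup A_R). \tag{3.2}
$$

We examine the three terms in turn.

- The part of $\Delta\langle K_i\rangle$ that depends on $V_i=f_i(v_i)$ is $2\pi\int_{V_i}^\infty(V-V_i)\langle T_{VV}\rangle\,dV$. The interface vacuum has $\langle T_{vv}\rangle=0$, so $\langle T_{VV}\rangle$ is a pure Schwarzian. It vanishes near $V_i$ and at large $V$. This term is therefore finite and locally affine in $V_i$.
- The conformal transformation of the cutoff gives $S_{\omega_i}(A_i)=\text{const}-\frac{c_i}{12}\log f_i'(v_i)$.
- Let $\mathcal E$ be the region beyond the far ends of the $A_i$. Purity gives $S(A_L\cup A_R)=S_{\mathcal A}+S(\mathcal E)-I(\mathcal A:\mathcal E)$. The entropy $S(\mathcal E)$ does not depend on $v_i$, and the mutual information vanishes as $\Lambda\to\infty$.

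Convexity survives pointwise limits. We conclude that

$$
\widetilde S=S_{\mathcal A}+\sum_i\frac{c_i}{12}\log f_i'(v_i)\quad\text{is concave in }(V_L,V_R). \tag{3.3}
$$

At the point of interest take $f_i'=1$ and $f_i''=\kappa_i$, so that $f_i'''=\frac32\kappa_i^2$. Writing $\partial_i=\partial/\partial v_i$, we find

$$
\frac{\partial^2\widetilde S}{\partial V_i^2}=\partial_i^2S_{\mathcal A}-\kappa_i\,\partial_iS_{\mathcal A}-\frac{c_i}{24}\kappa_i^2,\qquad
\frac{\partial^2\widetilde S}{\partial V_L\partial V_R}=\partial_L\partial_RS_{\mathcal A}.
$$

The best choice is $\kappa_i=-12\,\partial_iS_{\mathcal A}/c_i$. It shows that the matrix

$$
\partial_i\partial_jS_{\mathcal A}+\delta_{ij}\,\frac{6}{c_i}\,(\partial_iS_{\mathcal A})^2 \tag{3.4}
$$

is negative semidefinite. The diagonal entries give the two-dimensional QNEC of [15]. The determinant gives the new information.

We now evaluate (3.4) on (3.1). Let $X_i=\partial_iX$. For $l_L<l_R$ we have $X_L<0<X_R$, and (3.1) gives

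$$
\partial_L\partial_RX=0,\qquad \partial_i^2X=-X_i^2-\frac{2X_i}{v_i-u_i}.
$$

The terms involving $v_i-u_i$ cancel in (3.4), leaving

$$
\partial_L\partial_RS_{\mathcal A}=\frac{X_LX_R}{6}\,C',\qquad
\partial_i^2S_{\mathcal A}+\frac6{c_i}(\partial_iS_{\mathcal A})^2=\frac{X_i^2}{6}\,(C'-B_i),
$$

where

$$
B_i\equiv C\Big(1-\frac{C}{c_i}\Big).
$$

Contract the matrix with the vector $(w_L/X_L,\,-w_R/X_R)$. The result is

$$
C'\,(w_L-w_R)^2\le B_Lw_L^2+B_Rw_R^2\qquad\text{for all real }w_L,w_R . \tag{3.5}
$$

### 3.2 The second $g_{\rm eff}$-theorem and bounds on $g^{(2)}_{\rm eff}$ and $g^{(1)}_{\rm eff}$

Setting one of the $w_i$ to zero and using (1.4) gives $0\le C'\le B_i$. Hence $0\le C\le\min(c_L,c_R)$, and also $C'\le C$ and $C'\le c_i-C$.

If $c_{LR}$ equals $0$ or $\min(c_L,c_R)$, these inequalities force $C$ to be constant. Otherwise, by Grönwall's inequality, $C$ stays strictly between those two values at finite $X$, and $B_i>0$. We assume this from now on.

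Choosing $w_L=B_R$ and $w_R=-B_L$ in (3.5) gives

$$
C'\Big(\frac1{B_L}+\frac1{B_R}\Big)\le1 . \tag{3.6}
$$

This choice moves the endpoints in opposite senses. From the definition of $\Theta$,

$$
\frac{d\log\Theta}{dX}=1-C'\Big(\frac1{B_L}+\frac1{B_R}\Big)\ge0 .
$$

Since $X$ decreases with $\rho$, this proves (1.5).

Let $\Theta_0=(c_{LR}^{-1}-c_L^{-1})(c_{LR}^{-1}-c_R^{-1})$ be the value of $\Theta$ at $\rho=1$. Solving $\Theta\ge\Theta_0$ for $C$ gives $C\le C_*$, where

$$
\frac{2}{C_*}=\frac1{c_L}+\frac1{c_R}+\sqrt{\Big(\frac1{c_L}-\frac1{c_R}\Big)^2+\frac{4\Theta_0}{y^2}} . \tag{3.7}
$$

The function $C_*$ saturates (3.6), so $C_*\,dX=\sum_i c_i\,dC_*/(c_i-C_*)$. Integrating $c_{LR}\le C\le C_*$ then gives

$$
\boxed{\;\frac{c_{LR}}3\log y\;\le\;\log\frac{g^{(2)}_{\rm eff}}{g}\;\le\;\frac{c_L}{6}\log\frac{c_L-c_{LR}}{c_L-C_*}+\frac{c_R}{6}\log\frac{c_R-c_{LR}}{c_R-C_*}\;} \tag{3.8}
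$$

For equal central charges, (3.6) says that $(g^{(2)}_{\rm eff})^{3/c}$ is a concave function of $y$, and (3.8) reduces to (1.6). The other scheme of [2] has $g^{(1)}_{\rm eff}=y^{-c/3}g^{(2)}_{\rm eff}$, so

$$
y^{-\mathcal R}\le\big(g^{(1)}_{\rm eff}/g\big)^{3/c}\le\mathcal T+\frac{\mathcal R}{y}. \tag{3.9}
$$

There is also a form that does not involve the central charges. Since $B_i\le C$, (3.6) implies $C'\le C/2$. Thus $C\le c_{LR}\,y$, and

$$
\log\frac{g^{(2)}_{\rm eff}}{g}\le\frac{c_{LR}}{3}\,(y-1). \tag{3.10}
$$

The QNEC at a single endpoint would give only $C'\le C$, which allows growth like $y^2$.

The two bounds in (3.8) are optimal throughout the window (2.4). The lower one is attained by an interface that is transparent on a tensor factor of central charge $c_{LR}$ and reflects everything else. The upper one is attained by the thin brane, as we show in section 3.4. Both bounds are homogeneous of degree one in $(c_L,c_R,c_{LR})$, and $F$ adds under tensor products. At large central charge, products of these two kinds of interface therefore fill the whole range between the bounds.

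This statement of optimality uses the thin brane, which is a bottom-up model. Below the window (2.4) the bound still holds, but we do not know whether it is attained.

### 3.3 A lower bound on energy transmission

Define a boundary entropy for very asymmetric intervals by

$$
\log g_\infty=\lim_{y\to\infty}\Big(F-\frac{c_{\rm eff}}3\log y\Big).
$$

Then $\log(g/g_\infty)=\frac16\int_0^\infty(c_{\rm eff}-C)\,dX$, which may be infinite. From (1.4) one learns only that it is non-negative. With (3.6) we obtain

$$
\log\frac g{g_\infty}\ge\frac16\int_{c_{LR}}^{c_{\rm eff}}(c_{\rm eff}-C)\Big(\frac1{B_L}+\frac1{B_R}\Big)dC
=\sum_{i=L,R}\frac{c_i}{6}\,D\Big(\frac{c_{\rm eff}}{c_i}\,\Big\|\,\frac{c_{LR}}{c_i}\Big). \tag{3.11}
$$

Here $D(m\|n)=m\log\frac mn+(1-m)\log\frac{1-m}{1-n}$ is the binary relative entropy. Equality holds whenever $\Theta$ is constant, and so for every thin brane.

Using $D(m\|n)\ge m\log(m/n)-m$, we find

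$$
\frac{c_{\rm eff}}{e}\Big(\frac{g_\infty}{g}\Big)^{3/c_{\rm eff}}\le c_{LR}\le c_{\rm eff}. \tag{3.12}
$$

The left inequality is a converse to the result of [6]. An interface can transmit much less energy than entanglement only if $\log(g/g_\infty)$ is large compared with $c_{\rm eff}$.

### 3.4 Holographic results

For the metrics (2.1) we can derive (3.5) from the bulk null energy condition, without using appendix A or the assumptions above.

Let a dot denote the derivative with respect to arc length $\lambda$ along a geodesic with $c_s>0$. Set $s=\log(x/l_L)\in[0,\sigma]$ and $\beta=\sqrt{a^2-c_s^2}$, so that $\dot r=\beta/a$ and $\dot s=c_s/a^2$. Direct differentiation gives

$$
N\equiv\frac{\ddot a}{a}+\frac{c_s^2}{a^4}-\frac{\ddot\beta}{\beta}=\frac{c_s^2}{a^4}\Big(1+(\partial_ra)^2-a\,\partial_r^2a\Big). \tag{3.13}
$$

The null energy condition is $N\ge0$. The function $N$ vanishes in empty AdS and has a delta function at each brane.

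Let $h(s)$ solve $\partial_s^2h=h$ with $h(0)=w_L$ and $h(\sigma)=w_R$, and put $f=ah$. We have the identity

$$
a^2\dot h^2+\frac{c_s^2h^2}{a^2}-\beta^2\Big[\frac{d}{d\lambda}\frac f\beta\Big]^2=Nf^2+\frac{d}{d\lambda}\Big(\frac{c_s^2f^2}{\beta^2}\,\frac{\dot a}{a}\Big). \tag{3.14}
$$

We integrate it along the geodesic.

- The first two terms give $c_s\big[(w_L^2+w_R^2)\cosh\sigma-2w_Lw_R\big]/\sinh\sigma$.
- The total derivative gives $c_s^2\,(w_L^2/\ell_L+w_R^2/\ell_R)$.
- By (2.2), $\int\beta^{-2}d\lambda=d\sigma/dc_s$. The Cauchy–Schwarz inequality then gives

$$
\int\beta^2\Big[\frac{d}{d\lambda}\frac f\beta\Big]^2d\lambda=(w_L-w_R)^2\,\frac{dc_s}{d\sigma}+\mathcal J,\qquad \mathcal J\ge0 .
$$

Here $\mathcal J=0$ exactly when $\beta^2\,d(f/\beta)/d\lambda$ is constant, that is, when $\ddot f=(\ddot\beta/\beta)f$.

Substituting $c_s=\frac C6\tanh\frac\sigma2$ and $c_i=6\ell_i$, we arrive at

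$$
\frac{\tanh^2(\sigma/2)}{6}\Big[B_Lw_L^2+B_Rw_R^2-C'(w_L-w_R)^2\Big]=\int Nf^2\,d\lambda+\mathcal J\;\ge0 . \tag{3.15}
$$

This is (3.5).

The same formula settles the case of equality. By construction $\ddot f=(\ddot\beta/\beta+N)f$, so the right side of (3.15) vanishes if and only if $Nf=0$.

For a single brane at $s=s_b$, choose $h=\sinh(s-s_b)$. Then $Nf=0$, and the non-negative quadratic form in (3.15) has a null vector. Its determinant $B_LB_R-C'(B_L+B_R)$ vanishes, so (3.6) is saturated for every $\sigma$. The upper bound in (3.8) is therefore the exact thin-brane entropy function.

Conversely, a nonzero $h$ has at most one zero. Saturation of (3.6) at even one value of $\sigma>0$ forces $N$ to be supported at a single point. Among the geometries (2.1) that obey the null energy condition, the thin brane is thus the only nontrivial one that attains the bound.

### 3.5 Free fermion results

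The entropy function of a Dirac fermion, with $c=1$, is known to first order near both extreme interfaces [16]. We use the expressions as quoted in [2].

For a small transmission coefficient $t$, put $\tan\vartheta=\sinh(\sigma/2)$. Then $F=\frac t8(1-2\vartheta\cot2\vartheta)$, and

$$
\frac Cy=\frac{3t}{32}\,\frac{4\vartheta-\sin4\vartheta}{\sin^3\vartheta}
=\frac{t}{\sin^3\vartheta}\int_0^\vartheta\cos\vartheta'\;d(\sin^3\vartheta'). \tag{3.16}
$$

This is a running average of a decreasing function. Hence $\Theta\simeq(y/C)^2$ increases with $y$, as (1.5) requires. At large $y$ the order-$t$ term is $F\simeq\frac{\pi t}{16}\,y$, to be compared with $\frac t3\,y$ in (3.10). The linear growth in (3.10) therefore cannot be replaced by any smaller power of $y$.

For a small reflection coefficient $r$, we have $\log g^{(1)}_{\rm eff}=\frac r8(1-\sigma\coth\sigma)$, and

$$
y\,(1-C)=\frac{r}{\sinh^3(\sigma/2)}\int_0^\sigma\cosh\frac{\sigma'}2\;d\Big(\sinh^3\frac{\sigma'}2\Big). \tag{3.17}
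$$

This is a running average of an increasing function, so $\Theta\simeq y^2(1-C)^2$ again increases with $y$.

## A Convexity of relative entropy under two null translations

For a nested family of null cuts, convexity of relative entropy was proved in [9]. Its Rényi version was proposed in [17] and proved in [18, 19]. We need directions in which the two cuts move in opposite senses, so we include a proof of this auxiliary statement. The strategy of combining noncommutative $L^p$ spaces with a Ward identity follows Kibe and Roy [18], who treated integer orders.

### A.1 Setup

Let $M$ be the tensor product of the two wedge algebras. It has vacuum vector $\Omega$, vacuum state $\omega$, and modular objects $\Delta$ and $J$. The null translations $U(x)=e^{i(x_LP_L+x_RP_R)}$ fix $\Omega$ and satisfy $M_x\equiv U(x)MU(-x)\subset M$ for $x_L,x_R\ge0$. Borchers' relations [20] read

$$
\Delta^{-it}U(x)\Delta^{it}=U(e^{2\pi t}x),\qquad JU(x)J=U(-x). \tag{A.1}
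$$

We show that $S(\psi\|\omega)_{M_x}$ is convex on the open quadrant, for every normal state $\psi$ with $S(\psi\|\omega)_M<\infty$.

We use the Haagerup spaces $L^p(M)$ and their trace $\operatorname{tr}$ [21]. Let $d\in L^1(M)$ be the density of $\omega$, so that $\Omega=d^{1/2}$. Fix $1<p<2$ and set $\alpha=1/p$.

Suppose first that $\psi$ is dominated by a multiple of $\omega$. Then $\psi(m)=\langle\Omega|JbJ\,m|\Omega\rangle$ for some positive $b\in M$. By (A.1), the restriction of $\psi$ to $M_x$, translated back to $M$, corresponds to $b_x=U(x)bU(-x)$. The sandwiched Rényi divergence on $M_x$ is $\log Q/(p-1)$, where [22]

$$
Q(x)=\operatorname{tr}\big(d^{\alpha/2}b_x\,d^{\alpha/2}\big)^p .
$$

Until section A.4 we assume that $b$ is invertible and that $b_x$ is norm smooth in $x$.

Consider a straight line in the quadrant, with parameter $\tau$ and any direction. Its generator $P$ is a real linear combination of $P_L$ and $P_R$. It is self-adjoint but need not be positive. We drop the subscript on $b_x$ and write $\dot b=\partial_\tau b=i[P,b]\in M$. The goal is to show that $\ddot Q\ge0$.

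### A.2 A Ward identity

Let $H=\Delta^\alpha$ and $q=e^{2\pi i\alpha}$. Let $\lambda$ lie on the ray $\gamma=e^{-i\pi\alpha}\mathbb R_+$, so that $q\lambda=\bar\lambda$. We use the Mellin formula

$$
\frac{u}{u+\lambda}=\frac12\int_{-\infty}^\infty\frac{(u/\lambda)^z}{\sin\pi z}\,dt,\qquad z=\zeta+it, \tag{A.2}
$$

valid for $u>0$, $0<\zeta<1$ and $|\arg\lambda|<\pi$.

Equation (A.1) gives $PH^{it}=q^{-it}H^{it}P$. Multiplying (A.2) by $u^{-\zeta}$ and setting $u=H$, we find on $\operatorname{Dom}P$

$$
P\,H^{1-\zeta}(H+\lambda)^{-1}=q^\zeta H^{1-\zeta}(H+\bar\lambda)^{-1}P .
$$

Both Mellin integrals converge absolutely because $\alpha<1$. Since $P$ is closed, we may let $\zeta\to1$. Thus $(H+\lambda)^{-1}$ preserves $\operatorname{Dom}P$, and

$$
P(H+\lambda)^{-1}=q\,(H+\bar\lambda)^{-1}P . \tag{A.3}
$$

Next let $n_\theta=1+\theta(b^{-1}-1)$ and $R_\theta(\lambda)=(H+\lambda n_\theta)^{-1}$, for $0\le\theta\le1$. For small $\theta$, the Neumann series for $R_\theta(\lambda)$ converges in the graph norm of $P$. Applying (A.3) to the resolvent equation and using $P\Omega=0$ gives

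$$
P\,R_\theta(\lambda)\Omega=-\bar\lambda\,R_\theta(\bar\lambda)\,[P,n_\theta]\,R_\theta(\lambda)\Omega . \tag{A.4}
$$

Pair this equation with any vector in $\operatorname{Dom}P$ and move $P$ onto that vector. Both sides are then real analytic on $0\le\theta\le1$, so they agree at $\theta=1$. Because $P$ is self-adjoint, $R_1(\lambda)\Omega\in\operatorname{Dom}P$ and (A.4) holds at $\theta=1$.

Write $R=R_1$ and $\xi=R(\lambda)\Omega$. Ordinary differentiation gives $\partial_\tau\xi=-\lambda R(\lambda)(\partial_\tau b^{-1})\xi$. Combining this with (A.4), we obtain

$$
(\partial_\tau-iP)\,\xi=\big[\bar\lambda R(\bar\lambda)-\lambda R(\lambda)\big](\partial_\tau b^{-1})\,\xi . \tag{A.5}
$$

### A.3 The second derivative

Define

$$
\eta=b^{1/2}d^\alpha b^{1/2},\qquad E=b^{1/2}Hb^{1/2},\qquad k=b^{-1/2}\,\dot b\,b^{-1/2},\qquad \phi=b^{1/2}\Omega .
$$

Then $Q=\operatorname{tr}\eta^p$ and $R(\lambda)=b^{1/2}(E+\lambda)^{-1}b^{1/2}$. Under the standard identification of Haagerup and spatial $L^p$ spaces [21], $E^p$ is the relative modular operator of $\eta^p$ with respect to $\omega$. In particular,

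$$
E^z\,m\Omega=\eta^z\,m\,d^{1/2-\alpha z},\qquad m\in M,\quad 0\le\operatorname{Re}z\le p/2 . \tag{A.6}
$$

Differentiating the $L^p$ norm and using (A.6) gives

$$
\dot Q=p\operatorname{tr}(k\eta^p)=p\,\langle\phi|kE^{p-1}|\phi\rangle .
$$

We insert the resolvent formula for $E^{p-1}$, with the contour rotated to $\gamma$. Since $\langle\phi|k|\phi\rangle=\langle\Omega|\dot b|\Omega\rangle=0$, the result is

$$
\dot Q=-\mathcal N\int_\gamma\lambda^{p-1}\,\langle\dot b\,\Omega\,|\,b^{-1}\xi\rangle\,d\lambda,\qquad \mathcal N=\frac{p\sin\pi(p-1)}{\pi}.
$$

We have $\ddot b\,\Omega=iP\dot b\,\Omega$, and $\partial_\tau-iP$ commutes with $b^{-1}$. The $\tau$-derivative of the matrix element is therefore $\langle\dot b\,\Omega|b^{-1}(\partial_\tau-iP)\xi\rangle$. With (A.5) we get

$$
\ddot Q=\mathcal N\int_\gamma\lambda^{p-1}\Big\langle\phi\Big|\,k\Big[\frac E{E+\lambda}-\frac E{E+q\lambda}\Big]k\,\frac1{E+\lambda}\Big|\phi\Big\rangle\,d\lambda . \tag{A.7}
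$$

To justify differentiating under the integral, note that $k\phi\in\operatorname{Dom}E^{p/2}$ and $\phi=E\,b^{-1/2}\Omega$. The integrand is thus bounded by a constant times $|\lambda|^{p/2-1}\min(1,|\lambda|^{-1})$, locally uniformly in $\tau$. This is integrable because $p<2$.

Now apply (A.2) to the square bracket, with $z=p/2+it$, so that $\bar z=p-z$. The double integral converges absolutely. The integral over $\lambda$ is

$$
\int_\gamma\lambda^{p-1-z}(E+\lambda)^{-1}\phi\,d\lambda=\frac{\pi}{\sin\pi\bar z}\,E^{\bar z}\,b^{-1/2}\Omega .
$$

By (A.6), the matrix element that remains is

$$
\big\langle E^{\bar z}k\phi\,\big|\,k\,E^{\bar z}b^{-1/2}\Omega\big\rangle=\operatorname{tr}\big(k\,\eta^z\,k\,\eta^{p-z}\big)=\int_0^\infty u^z\,d\mu(u).
$$

Here $\mu$ is a positive measure. It is the spectral measure, in the vector $k\eta^{p/2}$, of the $\alpha$-th power of the modular operator of $\eta^p$. Both $\int d\mu$ and $\int u^p\,d\mu$ are finite.

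Undoing the Mellin transform at fixed $u$ turns (A.7) into an elementary integral:

$$
\ddot Q=\mathcal N\int d\mu(u)\int_\gamma\Big[\frac u{u+\lambda}-\frac u{u+q\lambda}\Big]\frac{\lambda^{p-1}d\lambda}{1+\lambda}
=p\int d\mu(u)\,(u^p-1)\Big[\frac1{u-1}-\frac1{u/q-1}\Big].
$$

In the last step we used $(ue^{-2\pi i\alpha})^p=u^p$. Since $\ddot Q$ is real, we may take the real part:

$$
\ddot Q=p\,(1-\cos2\pi\alpha)\int d\mu(u)\;\frac{u^p-1}{u-1}\;\frac{u(u+1)}{|u-q|^2}\;\ge\;0 . \tag{A.8}
$$

The direction of the line was arbitrary, so $Q$ is jointly convex.

### A.4 General states

**Dominated states.** For any positive $b\in M$, average $b_x$ against a smooth approximate identity supported in the quadrant, and add a constant that tends to zero. The resulting operators are smooth and invertible, and they converge to $b$ strongly with bounded norms. Hence $d^{\alpha/2}b_xd^{\alpha/2}$ converges in $L^p$, and $Q$ is convex for every dominated state. For such states the relative entropy equals $\lim_{p\downarrow1}(Q-1)/(p-1)$ [22], so it is convex too.

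**Approximation on $M$.** For self-adjoint $h\in M$, the supremum of $\chi(h)-S(\chi\|\omega)$ over normal states $\chi$ is $\log\omega^h(1)$. It is attained at the normalized Araki perturbation $\omega^h$ [23].

Let $h_n\to h$ be Gaussian averages of $h$ under the modular flow. They are entire analytic, so each $\omega^{h_n}$ is dominated by a multiple of $\omega$. Moreover $\omega^{h_n}\to\omega^h$ in norm [23]. The supremum is therefore unchanged if it is restricted to the convex set of dominated states.

By Fenchel–Moreau duality, $S(\cdot\|\omega)$ is the lower semicontinuous hull of its restriction to that set. So if $S(\psi\|\omega)_M<\infty$, there are dominated states $\chi_n\to\psi$ in norm with $S(\chi_n\|\omega)_M\to S(\psi\|\omega)_M$.

**Approximation on $M_x$.** On any subalgebra, $S(\chi\|\omega)=\int_0^\infty G(t)\,dt$, where

$$
G(t)=\big\langle\chi^{1/2}\big|(\Delta_{\omega|\chi}+t)^{-1}\big|\chi^{1/2}\big\rangle-\frac1{1+t}\;\ge0 .
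$$

For each $t$, this quantity is norm continuous in $\chi$ and decreases under restriction to a subalgebra [24]. Fatou's lemma, applied to $G_{M_x}$ and to $G_M-G_{M_x}$, gives $S(\chi_n\|\omega)_{M_x}\to S(\psi\|\omega)_{M_x}$ for every $x$. A pointwise limit of convex functions is convex, which completes the proof.

## References

[1] I. Affleck and A. W. W. Ludwig, Phys. Rev. Lett. 67 (1991) 161; P. Calabrese and J. Cardy, arXiv:0905.4013.

[2] E. Afxonidis, A. Karch and C. Murdia, *The boundary entropy function for interface conformal field theories*, arXiv:2412.05381.

[3] E. Afxonidis, I. Carreño Bolla, C. Hoyos and A. Karch, *Connecting boundary entropy and effective central charge at holographic interfaces*, arXiv:2507.09171.

[4] K. Sakai and Y. Satoh, *Entanglement through conformal interfaces*, arXiv:0809.4548.

[5] A. Karch, Y. Kusuki, H. Ooguri, H.-Y. Sun and M. Wang, arXiv:2308.05436 and arXiv:2404.01515.

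[6] E. Gramaglia, A. Karch, H. Ooguri and M. Wang, *Entanglement across a conformal interface is bounded below by energy transmission*, arXiv:2611.39186.

[7] T. Quella, I. Runkel and G. M. T. Watts, hep-th/0611296; M. Meineri, J. Penedones and A. Rousset, arXiv:1904.10974.

[8] R. Bousso, Z. Fisher, S. Leichenauer and A. C. Wall, *A quantum focussing conjecture*, arXiv:1506.02669.

[9] F. Ceyhan and T. Faulkner, arXiv:1812.04683; S. Hollands and R. Longo, arXiv:2503.04651; T. Faulkner, arXiv:2611.11920.

[10] H. Casini, I. Salazar Landea and G. Torroba, *Irreversibility, QNEC, and defects*, arXiv:2303.16935.

[11] A. Karch and L. Randall, hep-th/0105132; C. Bachas, J. de Boer, R. Dijkgraaf and H. Ooguri, hep-th/0111210.

[12] C. Bachas, S. Chapman, D. Ge and G. Policastro, *Energy reflection and transmission at 2D holographic interfaces*, arXiv:2006.11333.

[13] S. Chapman, D. Ge and G. Policastro, arXiv:1811.12549; A. Karch, Z.-X. Luo and H.-Y. Sun, arXiv:2107.02165; T. Anous, M. Meineri, P. Pelliconi and J. Sonner, arXiv:2202.11718.

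[14] S. A. Baig, A. Karch and M. Wang, *Transmission coefficient of super-Janus solution*, arXiv:2408.00059.

[15] A. C. Wall, arXiv:1105.3520; see also J. Koeller and S. Leichenauer, arXiv:1512.06109.

[16] J. Kruthoff, R. Mahajan and C. Murdia, *Free fermion entanglement with a semitransparent interface*, arXiv:2106.10287.

[17] N. Lashkari, *Constraining quantum fields using modular theory*, arXiv:1810.09306.

[18] T. Kibe and P. Roy, *A general proof of integer Rényi QNEC*, arXiv:2605.15272.

[19] T. Faulkner, *Proof of the Rényi QNEC*, arXiv:2611.11760.

[20] H.-J. Borchers, Commun. Math. Phys. 143 (1992) 315.

[21] M. Terp, *$L^p$ spaces associated with von Neumann algebras*, Copenhagen University notes (1981), chapters II and IV; F. Hiai, arXiv:2004.02383.

[22] A. Jenčová, *Rényi relative entropies and noncommutative $L_p$-spaces*, arXiv:1609.08462.

[23] M. Ohya and D. Petz, *Quantum Entropy and Its Use*, Springer (1993), chapter 12; O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, Springer, section 5.4.1.

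[24] H. Araki, Publ. RIMS 13 (1977) 173; D. Petz, Publ. RIMS 21 (1985) 787.
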